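\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newenvironment{proof}{\par\noindent Proof.\ }{\hfill$\square$\par\medskip}

\title{\bf Multidimensional Fourier Quasicrystals\\ by Variation of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawton and Tsikh that the zeros of a real-rooted system of $n$ trigonometric polynomials in $n$ variables with unfolded Newton polytopes, counted with multiplicity, form a Fourier quasicrystal. The sum of a test function over the zeros is a periodic entire function of the logarithms of the coefficients. One contour shift shows that its Fourier series is finite, and this series is the required summation formula. No residues or toric geometry are used.
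\end{abstract}
\noindent{\bf 2020 Mathematics Subject Classification 52C23; 32A60; 42B10}

\section{Introduction}\label{sec:intro}

A Fourier quasicrystal (FQ) is a measure $\mu$ on $\R^n$ such that
\begin{equation}\label{eq:fq}
\mu=\sum_{\lambda\in\Lambda}c_\lambda\,\delta_\lambda,
\qquad
\widehat\mu=\sum_{s\in S}b_s\,\delta_s,
\end{equation}
where the support $\Lambda$ and the spectrum $S$ are discrete, i.e.\ have finitely many points in each ball, and $\sum_{|\lambda|\le R}|c_\lambda|$ and $\sum_{|s|\le R}|b_s|$ grow at most polynomially in $R$. The Poisson summation formula (PSF) supplies periodic examples. For $n=1$, Kurasov and Sarnak \cite{KS} obtained nonperiodic ones from the zeros of real-rooted trigonometric polynomials, and Olevskii and Ulanovskii \cite{OU} showed that all FQs with positive integer masses arise in this way.

Lawton and Tsikh (\cite{LT1}, Theorem 2) carried the construction to higher dimensions. Their theorem says that if $n$ trigonometric polynomials on $\C^n$ have only real common zeros, and their Newton polytopes are unfolded and have positive mixed volume, then the zeros, weighted by their multiplicities, form a FQ. They approximate the system by periodic systems, express sums over zeros as Grothendieck residues, move the residue cycles to the vertices of a Newton polytope by the theorem of Gelfond and Khovanskii \cite{GK}, and pass to the limit. They also use the formula of Gelfond and Kazarnovskii for the density of zeros. Their later treatment \cite{LT2} again rests on \cite{GK}.

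A second route is through real algebraic geometry. Alon, Kummer, Kurasov and Vinzant (\cite{AKKV}, Theorem 2.3) constructed FQs with unit masses from Lee--Yang varieties that are smooth along the unit torus. By a change of coordinates they recovered those FQs of Lawton and Tsikh that are Delone sets (\cite{AKKV}, Section 8). Building on their results, Wei \cite{Wei} admitted singular varieties and multiplicities. Wei also proved a converse, as did Alon and Kummer \cite{AK} for uniformly discrete sets.

The proof given here keeps the frequencies fixed and lets all the coefficients range over the nonzero complex numbers. The zeros then leave $\R^n$, but their imaginary parts grow at most linearly in the logarithms of the coefficients. This one estimate forces the spectrum to be discrete. Besides elementary analysis we need two textbook facts: the maximum principle on analytic sets, and the holomorphic dependence on parameters of a finite sum over zeros. Neither mentions trigonometric polynomials. We use none of the results quoted above, not even the classical PSF, and multiple zeros need no separate treatment.

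Several ingredients have precedents. Showing that a sum over zeros is holomorphic, and then identifying it by its growth, is the classical method behind Abel's theorem; see Griffiths \cite{Gr}. For periodic systems, the formula of \cite{GK} already shows that such sums are Laurent polynomials in the coefficients, and Soprunova \cite{So} studied the corresponding mean values for real frequencies. Averaging over a torus of real phases occurs in \cite{La,AKKV,Wei}. Deducing that a spectrum is discrete from the vanishing of Fourier coefficients outside a cone is the mechanism of Meyer's lighthouses \cite{Me} and of \cite{AKKV}, and our condition (\ref{eq:cone}) has the form of the linear height bound in \cite{Wei}. The closing positivity argument is standard. Our contribution is to obtain the summation formula and the cone together by making the phases complex.

Section \ref{sec:prelim} fixes notation and states the two textbook facts. Section \ref{sec:zeros} locates the zeros. Section \ref{sec:psf} proves a generalized PSF for every unfolded system, real-rooted or not. Section \ref{sec:fq} deduces the theorem of Lawton and Tsikh, and then corrects a growth assertion in their version of the PSF. Section \ref{sec:questions} poses a question.

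\section{Preliminary Results}\label{sec:prelim}

We write $e(t):=e^{2\pi it}$ and $z\cdot w:=\sum_j z_jw_j$. The Euclidean norm is $|z|$, and $B(z,r)$ is the open ball with center $z$ and radius $r$. For $h\in C_c^\infty(\R^n)$ the function
\[
\widehat h(z):=\int_{\R^n}h(x)\,e(-x\cdot z)\,dx,\qquad z\in\C^n,
\]
is entire, and integration by parts gives, for each $r>0$,
\begin{equation}\label{eq:decay}
\widehat h(z)=O\big((1+|z|)^{-n-1}\big),\qquad |\Im z|\le r.
\end{equation}

Let $F=(f_1,\dots,f_n)$ be a system of nonzero trigonometric polynomials on $\C^n$, and let $\Lambda(F)$ be its zero set. The multiplicity $m_\lambda$ of an isolated zero $\lambda$ is the local degree of $F$ at $\lambda$. \emph{All sums over zeros, and all counts of zeros, are taken with multiplicity}, except where the factor $m_\lambda$ is displayed.

Number the terms of the whole system from $1$ to $m$. Let $I_j$ be the set of indices of the terms of $f_j$, and let $\omega_\ell\in\R^n$ be the frequency of the $\ell$-th term. The frequencies within one $f_j$ are distinct, and their convex hull is the Newton polytope $\mathcal N(f_j)$. Put $\mathcal N(F):=(\mathcal N(f_1),\dots,\mathcal N(f_n))$.

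\begin{defi}\label{def:unfolded}
$\mathcal N(F)$ is unfolded if, for each nonzero $y\in\R^n$, the linear function $x\mapsto x\cdot y$ has a unique minimum point on at least one of the polytopes $\mathcal N(f_j)$.
\end{defi}

This is (\cite{LT1}, Definition 1), with the implicit restriction $y\ne0$ written out. \emph{From now on $\mathcal N(F)$ is unfolded.} For $\theta\in\C^m$ define
\begin{equation}\label{eq:family}
F_\theta(z):=\Big(\sum_{\ell\in I_j}e(\theta_\ell+\omega_\ell\cdot z)\Big)_{j=1}^n,
\qquad \Lambda_\theta:=\Lambda(F_\theta).
\end{equation}
The coefficients of $F$ are nonzero, so $F$ is one of the systems $F_\theta$. Let $M$ be the real $m\times n$ matrix with rows $\omega_1,\dots,\omega_m$. Then $F_{\theta+Mt}(z)=F_\theta(z+t)$, and so, with multiplicities,
\begin{equation}\label{eq:sym}
\Lambda_{\theta+k}=\Lambda_\theta\quad(k\in\Z^m),
\qquad
\Lambda_{\theta+Mt}=\Lambda_\theta-t\quad(t\in\C^n).
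\end{equation}
For functions and sets in $\C^m$, periodic means $\Z^m$-periodic.

The next proposition holds for every holomorphic map $(\theta,z)\mapsto F_\theta(z)$ from $\C^m\times\C^n$ to $\C^n$.

\begin{prop}\label{prop:textbook}
\begin{enumerate}
\item The irreducible components of $\Lambda_\theta$ are closed and form a locally finite family. If the restriction of an entire function to a component attains its maximum modulus, then that restriction is constant.
\item Let $U\subset\C^n$ be bounded and open, let $W\subset\C^m$ be open, and suppose that $\Lambda_\theta\cap\partial U=\emptyset$ for all $\theta\in W$. Then $\Lambda_\theta\cap U$ is finite for these $\theta$, and $\sum_{\lambda\in\Lambda_\theta\cap U}g(\lambda)$ is holomorphic on $W$ for every entire function $g$.
\end{enumerate}
\end{prop}
\begin{proof}
For 1 see (\cite{Ch}, Sections 5 and 6). Part 2 is the holomorphy of the trace under a finite map (\cite{GH}, Chapter 5, Section 2). We recall the reason. The analytic set $\Lambda_\theta\cap U$ is compact, hence finite. Near each of its points the map $(\theta,z)\mapsto(\theta,F_\theta(z))$ is a finite branched covering whose local degrees are the multiplicities. The sum of $g$ over a fiber is continuous, and is holomorphic off the branch locus. So it is holomorphic by Riemann's extension theorem.
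\end{proof}

\section{Location of Zeros}\label{sec:zeros}

Definition \ref{def:unfolded} is used only in the following dominant term estimate.

\begin{prop}\label{prop:tube}
There is $C>0$ such that
\begin{equation}\label{eq:tube}
|\Im\lambda|\le C\,(1+|\Im\theta|),\qquad \theta\in\C^m,\ \lambda\in\Lambda_\theta.
\end{equation}
Moreover, every $\Lambda_\theta$ is discrete.
\end{prop}
\begin{proof}
We may assume that each $I_j$ has at least two elements, since otherwise there are no zeros. The function
\[
\gamma(y):=\max_j\ \max_{\ell\in I_j}\ \min_{p\in I_j\setminus\{\ell\}}(\omega_p-\omega_\ell)\cdot y
\]
is continuous, positively homogeneous, and positive for $y\neq0$. Hence $\gamma(y)\ge\kappa|y|$ for some $\kappa>0$. Given $\lambda\in\Lambda_\theta$, choose $j$ and $\ell$ attaining the maximum for $y=\Im\lambda$. Dividing the $j$-th equation by its term of index $\ell$ gives
\[
1\le\sum_{p\in I_j\setminus\{\ell\}}\big|e\big(\theta_p-\theta_\ell+(\omega_p-\omega_\ell)\cdot\lambda\big)\big|
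\le m\exp\big(4\pi|\Im\theta|-2\pi\kappa|\Im\lambda|\big),
\]
which proves (\ref{eq:tube}).

Thus $\Im z$ is bounded on each irreducible component $A$ of $\Lambda_\theta$. The functions $e^{-z\cdot z}$ and $z_je^{-z\cdot z}$ therefore vanish at infinity on $A$, so they attain their maximum moduli on $A$ and are constant there. Their ratios $z_j$ are then constant, so $A$ is a point.
\end{proof}

In particular, all but countably many spheres with a given center avoid $\Lambda_{\theta_0}$. By part 2 of Proposition \ref{prop:textbook} with $g=1$, the number of points of $\Lambda_\theta$ inside such a sphere is constant for $\theta$ near $\theta_0$. We call this \emph{continuity of zeros}. Periodicity makes it uniform over the whole zero set.

\begin{prop}\label{prop:clusters}
For each $\theta_0\in\C^m$ there are an integer $N\geq1$, a ball $W$ centered at $\theta_0$, and disjoint bounded open sets $U_1,U_2,\ldots\subset\C^n$ such that, for all $\theta\in W$,
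\begin{enumerate}
\item each set of diameter at most $1$ contains at most $N$ points of $\Lambda_\theta$,
\item $\Lambda_\theta\subset\bigcup_\nu U_\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $|\theta-\theta_0|<1$ and $\lambda\in\Lambda_\theta$. The point $w=\theta+M\lambda$ satisfies $\Lambda_w=\Lambda_\theta-\lambda$. By (\ref{eq:tube}) it lies in
\[
K:=\{w\in\C^m:\ F_w(0)=0,\ |\Im w|\le r\},
\]
where $r$ depends only on $\theta_0$. This set is compact modulo $\Z^m$. By continuity of zeros, the number of points of $\Lambda_w$ in the closed unit ball is a locally bounded function of $w$. It is also periodic, so it has a bound $N\ge1$ on $K$. This proves 1.

Put $\epsilon:=1/(2N)$. The set of $w$ for which $\Lambda_w$ meets $B(0,\epsilon)$ is open, is periodic, and contains $K$. So it contains $K+B(0,\delta)$ for some $\delta\in(0,1)$. If $\theta\in W:=B(\theta_0,\delta)$ and $\lambda\in\Lambda_\theta$, it therefore contains $\theta_0+M\lambda$, which means that $\lambda\in\Lambda_{\theta_0}+B(0,\epsilon)$. Let the $U_\nu$ be the connected components of this union of balls. By 1, each consists of at most $N$ balls, because the centers of $N+1$ balls with connected union would form a set of diameter less than $2N\epsilon=1$.
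\end{proof}

\section{Generalized PSF}\label{sec:psf}

\begin{prop}\label{prop:entire}
For $h\in C_c^\infty(\R^n)$ the series
\[
T_h(\theta):=\sum_{\lambda\in\Lambda_\theta}\widehat h(\lambda)
\]
converges absolutely and defines a periodic entire function on $\C^m$.
\end{prop}
\begin{proof}
Take $W$ and $U_\nu$ from Proposition \ref{prop:clusters}. Its first part, (\ref{eq:decay}) and (\ref{eq:tube}) show that $\sum_{\lambda\in\Lambda_\theta}|\widehat h(\lambda)|$ is bounded on $W$. By its second part no zero lies on any $\partial U_\nu$, so the sum over $\Lambda_\theta\cap U_\nu$ is holomorphic on $W$ by Proposition \ref{prop:textbook}. Thus on $W$ the function $T_h$ is a pointwise limit of uniformly bounded holomorphic functions, and hence is holomorphic. It is periodic by (\ref{eq:sym}).
\end{proof}

The summation formula is the Fourier expansion of $T_h$.

\begin{theo}\label{thm:psf}
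Let $\mathcal N(F)$ be unfolded and let $C$ be as in (\ref{eq:tube}). There are numbers $a_k$, $k\in\Z^m$, depending only on the frequencies of $f_1,\dots,f_n$, such that
\begin{equation}\label{eq:cone}
a_k=0\quad\hbox{whenever}\quad |k|>C\,|M^Tk|,
\end{equation}
and, for all $\theta\in\C^m$ and $h\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:psf}
\sum_{\lambda\in\Lambda_\theta}\widehat h(\lambda)=\sum_{k\in\Z^m}a_k\,e(k\cdot\theta)\,h(M^Tk).
\end{equation}
If each $f_j$ has at least two terms, then $a_0>0$.
\end{theo}
\begin{proof}
Let $Q:=(0,1)^n+i\R^n$. Each point of $\C^n$ lies in $t+Q$ for a set of $t\in\R^n$ of measure $1$. Hence, by (\ref{eq:sym}),
\begin{equation}\label{eq:unfold}
T_h(\theta)=\int_{\R^n}\ \sum_{\lambda\in\Lambda_\theta\cap(t+Q)}\widehat h(\lambda)\,dt
=\int_{\R^n}\ \sum_{\lambda\in\Lambda_{\theta+Mt}\cap Q}\widehat h(\lambda+t)\,dt.
\end{equation}
For $\eta\in\R^m$ let $\Theta_\eta$ be the torus $(\R^m+i\eta)/\Z^m$, with its Lebesgue measure $d\theta$ of mass $1$. On $\Theta_\eta\times\R^n$ the last integrand is measurable, by continuity of zeros and because $Q$ is open. It is $O((1+|t|)^{-n-1})$ there by (\ref{eq:decay}), (\ref{eq:tube}) and Proposition \ref{prop:clusters}. So Fubini's theorem applies.

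Fix $k\in\Z^m$ and put $s:=M^Tk$. Multiply (\ref{eq:unfold}) by $e(-k\cdot\theta)$, integrate over $\Theta_\eta$, and for each $t$ replace $\theta$ by $\theta-Mt$. This gives
\[
\int_{\Theta_\eta}T_h(\theta)\,e(-k\cdot\theta)\,d\theta
=\int_{\Theta_\eta}e(-k\cdot\theta)\sum_{\lambda\in\Lambda_\theta\cap Q}\ \int_{\R^n}\widehat h(\lambda+t)\,e(s\cdot t)\,dt\,d\theta .
\]
The function $t\mapsto\widehat h(\lambda+t)$ is the Fourier transform of $h(x)e(-x\cdot\lambda)$, so the inner integral equals $h(s)e(-s\cdot\lambda)$. Therefore
\begin{equation}\label{eq:coeff}
\int_{\Theta_\eta}T_h(\theta)\,e(-k\cdot\theta)\,d\theta=a_k\,h(s),
\qquad
a_k:=\int_{\Theta_\eta}\ \sum_{\lambda\in\Lambda_\theta\cap Q}e(-k\cdot\theta-s\cdot\lambda)\,d\theta .
\end{equation}

Since $T_h$ is entire and periodic, Cauchy's theorem shows that the first integral in (\ref{eq:coeff}) does not depend on $\eta$. Choosing $h$ with $h(s)\ne0$, we see that $a_k$ does not depend on $\eta$ either. In particular, the mean number of zeros in $Q$ has the same value $a_0$ on every torus $\Theta_\eta$. Estimating each term in the definition of $a_k$ by (\ref{eq:tube}) now gives
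\[
|a_k|\le a_0\exp\big(2\pi\,k\cdot\eta+2\pi C|s|\,(1+|\eta|)\big),\qquad\eta\in\R^m.
\]
If $|k|>C|s|$, take $\eta=-rk$ and let $r\to\infty$ to get $a_k=0$. This proves (\ref{eq:cone}). As $h$ has compact support, only finitely many of the Fourier coefficients $a_kh(M^Tk)$ of $T_h$ are nonzero, and (\ref{eq:psf}) follows.

Finally, suppose that $|I_j|\ge2$ for all $j$. Choose $w\in\R^m$ so that for each $j$ the numbers $e(w_\ell)$, $\ell\in I_j$, are the $|I_j|$-th roots of unity. Then $0\in\Lambda_w$, so $\Lambda_{w-Mt}$ meets $Q$ for $t\in(0,1)^n$. By continuity of zeros, $\Lambda_\theta$ meets $Q$ for all $\theta$ in a nonempty open subset of $\Theta_0$. Hence $a_0>0$.
\end{proof}

Now fix $\theta$ with $F=F_\theta$ and collect the terms of (\ref{eq:psf}). Put
\[
b_s:=\sum_{k:\,M^Tk=s}a_k\,e(k\cdot\theta),\qquad
S:=\{s\in\R^n:b_s\ne0\},\qquad
\zeta:=\sum_{s\in S}b_s\,\delta_s .
\]
By (\ref{eq:cone}), each $b_s$ is a finite sum, $b_0=a_0$, and
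\begin{equation}\label{eq:count}
\#\{s\in S:|s|\le R\}\le\#\{k\in\Z^m:|k|\le CR\}\le(1+2CR)^m.
\end{equation}
So $S$ is discrete, and (\ref{eq:psf}) reads
\begin{equation}\label{eq:zeta}
\sum_{\lambda\in\Lambda(F)}\widehat h(\lambda)=\zeta(h),\qquad h\in C_c^\infty(\R^n).
\end{equation}

\section{Fourier Quasicrystals}\label{sec:fq}

\begin{theo}[Lawton and Tsikh]\label{thm:main}
Let $F$ be a system of $n$ trigonometric polynomials on $\C^n$ whose Newton polytopes are unfolded and whose zeros are all real. Then $\mu:=\sum_{\lambda\in\Lambda(F)}m_\lambda\,\delta_\lambda$ is a FQ, and $\widehat\mu=\zeta$. If the mixed volume of $\mathcal N(F)$ is positive, then $\mu\neq0$.
\end{theo}
\begin{proof}
Fix $s\in S$. Let $h:=\varphi*\varphi$, where $\varphi\in C_c^\infty(\R^n)$ is real and even and $\int\varphi^2=1$. Then $h(0)=1$, and $\widehat h=\widehat\varphi^{\,2}\ge0$ on $\R^n$. Take the support of $\varphi$ so small that $h$ vanishes at all nonzero points of the discrete set $S\cup(S-s)$. Apply (\ref{eq:zeta}) to $h(\,\cdot-s)$ and to $h$. Since the zeros are real,
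\[
|b_s|=\Big|\sum_{\lambda\in\Lambda(F)}e(-s\cdot\lambda)\,\widehat h(\lambda)\Big|
\le\sum_{\lambda\in\Lambda(F)}\widehat h(\lambda)=b_0 .
\]
With (\ref{eq:count}) this gives
\begin{equation}\label{eq:growth}
\sum_{s\in S,\ |s|\le R}|b_s|\le a_0\,(1+2CR)^m .
\end{equation}
By Proposition \ref{prop:clusters}, the mass of $\mu$ in a ball of radius $R$ is $O((1+R)^n)$. So both sides of (\ref{eq:zeta}) define tempered distributions. Since $C_c^\infty(\R^n)$ is dense in the Schwartz space, $\widehat\mu=\zeta$, and $\mu$ is a FQ.

If the mixed volume is positive, then no $\mathcal N(f_j)$ is a point. Hence $b_0=a_0>0$ and $\mu\ne0$.
\end{proof}

This completes the proof of the main theorem. We add a comment on the generalized PSF in (\cite{LT1}, Theorem 1). That statement consists of (\ref{eq:zeta}) with $S$ discrete, which we have proved, and of the assertion that $\zeta$ and $|\zeta|$ are tempered. It does not assume that the zeros are real, and without that assumption the second assertion fails.

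\begin{example}\label{ex:nonreal}
Let $n=1$ and $F(z)=e(z)-2$. The Newton polytope $[0,1]$ is unfolded and has positive length, and $\Lambda(F)=\lambda_0+\Z$, where $e(\lambda_0)=2$. The classical PSF gives $\zeta=\sum_{k\in\Z}2^{-k}\delta_k$, which is not tempered.
\end{example}

In fact (\ref{eq:growth}) covers every case in which the assertion is true.

\begin{prop}\label{prop:converse}
If $\zeta$ is a tempered distribution, then $\Lambda(F)\subset\R^n$.
\end{prop}
\begin{proof}
Suppose that $\lambda_0$ is a nonreal zero. Then $|e(-x\cdot\lambda_0)|>1$ at $x=\Im\lambda_0$. So a nonnegative $h\in C_c^\infty(\R^n)$ with integral $1$, supported close enough to this point, has $|\widehat h(\lambda_0)|>1$. Its $p$-fold convolution power $h_p$ is supported in a ball of radius $O(p)$ about $0$, and $\|\partial^\alpha h_p\|_\infty\le\|\partial^\alpha h\|_\infty$ for all $\alpha$. Hence $\zeta(h_p)$ grows at most polynomially in $p$. For small $u\in\C$, (\ref{eq:zeta}) gives
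\[
\sum_{p\ge1}\zeta(h_p)\,u^{p-1}=\sum_{\lambda\in\Lambda(F)}\frac{\widehat h(\lambda)}{1-u\,\widehat h(\lambda)} .
\]
The left side is holomorphic for $|u|<1$. The right side is meromorphic on $\C$, because $\sum|\widehat h(\lambda)|<\infty$. It has a pole at $u=1/\widehat h(\lambda_0)$, since every term that is singular there has residue $-1$. This point lies in the unit disc, a contradiction.
\end{proof}

\section{Research Questions}\label{sec:questions}

Theorem \ref{thm:main} does not require the values of the constants $a_k$, and we have only expressed them by the integrals (\ref{eq:coeff}).

\begin{question}
Can an explicit formula for $a_k$ be derived from (\ref{eq:coeff}) by equally elementary means?
\end{question}

For periodic systems, the formula of \cite{GK} expresses $b_s$ as a sum over the vertices of $\mathcal N(f_1)+\cdots+\mathcal N(f_n)$, and Soprunova \cite{So} formulated its analogue for real frequencies. Since (\ref{eq:coeff}) holds for every $\eta$, one may try sending $\eta$ to infinity in a generic direction. There we expect the zeros to be governed by systems with two terms in each equation.

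\end{document}
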